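\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{defn}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}
\newtheorem{exa}[Thm]{Example}
\newenvironment{Def}{\begin{defn}\rm}{\end{defn}}
\newenvironment{Rem}{\begin{rem}\rm}{\end{rem}}
\newenvironment{Example}{\begin{exa}\rm}{\end{exa}}
\newenvironment{proof}[1]{\par\medskip\noindent{\it Proof#1}.\ }{\hfill$\Box$\par\medskip}
\def\R{\mathbb R}\def\Ro{\mathbb R^k_0}\def\E{\mathbb E}\def\P{\mathbb P}\def\D{\mathbb D}
\def\G{\Gamma}\def\e{\varepsilon}\def\w{\omega}\def\td{\mathrm d}
\def\mc{\mathcal}\def\Sn{\mathsf S^n}

\begin{document}
\title{\bf\Large On the limits of iterated spectral risk measures:\\
necessary and sufficient conditions and a classification}
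\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1cm}
\begin{quote}
{\small{\bf Abstract.} We determine when iterated spectral risk measures have a continuous-time
limit, and we find all such limits. The driving random walks are only assumed to converge to a
L\'evy process, and the concave distortions are arbitrary. We prove that the functional limit
theorem holds if and only if three Gnedenko-type conditions are satisfied. The limits are exactly
those given by a L\'evy--Khintchine-type formula, which allows for uncertainty in the drift and
the jumps but never in the volatility. For pure-jump processes with an atomless L\'evy measure we
also characterise the distortions for which convergence holds along every approximating walk.
The limit theorem of Madan, Pistorius and Stadje is a special case.}
\end{quote}

\section{Introduction}
A spectral risk measure, such as Expected Shortfall, is a Choquet expectation under a concave
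probability distortion \cite{Ac}. Applying it backwards along a time grid produces a
time-consistent risk measure. It is natural to ask what remains of this construction when the
mesh $1/n$ of the grid tends to zero.

Madan, Pistorius and Stadje \cite[Theorem 5.2]{MPS} gave a sufficient condition for convergence to
a \emph{dynamic spectral risk measure} (DSR), which they defined by a backward stochastic
differential equation (BSDE). They consider a pure-jump L\'evy martingale with an atomless L\'evy
measure and a moment of order $2+\e$, and one particular sequence of lattice walks. In terms of
the probability distortions $\Psi_n$, put
\begin{equation}\label{Gam}
\G_n^+(x)=n\Psi_n(x/n)-x,\qquad \G_n^-(x)=\G_n^+(n-x),\qquad x\in[0,n].
\end{equation}
Their condition is that $\G_n^\pm/\G_\pm\to1$ uniformly on $(0,n/2)$, where $\G_\pm$ are bounded
concave functions for which $\G_\pm(x)x^{-3/2}$ is integrable.

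In this article we replace this sufficient condition by a necessary and sufficient one, and drop
the restrictions on the L\'evy process and on the walks. Theorem~\ref{main} shows that the
functional limit theorem is equivalent to a tail condition, the vague convergence of the
distorted jump measures, and the convergence of the distorted truncated means. It also shows that
the possible limits are precisely those generated by the drivers of Definition~\ref{def:driver}.
They include risk measures whose scenarios are singular to the reference law.
Theorem~\ref{thm:given} characterises convergence to a prescribed DSR.
Theorem~\ref{thm:univ} gives a criterion on the distortions alone: apart from pointwise
convergence of $\G_n^\pm$ to limits that are continuous at zero, what is needed is exactly that
$n\int_0^1(\sqrt{\Psi_n'}-1)^2\,\td p$ stay bounded. The classification rests on
Lemma~\ref{lem:key}, by which control of the distorted means already controls every scenario in a
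weighted total variation norm. Rates of convergence are not addressed.

Several related results are available. Limits of iterated quantile-based risk measures were
obtained in \cite{KuMo} for Brownian--Poisson and collective risk models, in \cite{St} in a
Brownian setting, and in \cite{MPS0}, an earlier version of \cite{MPS}, for multinomial walks.
Measure distortions are studied in \cite{Eb}. Stability theorems for Lipschitz BSDEs with jumps
are given in \cite{MPS1,PPS}. For nonlinear L\'evy processes and their path-space representations
we refer to \cite{NN,CK}, and for limit theorems under sublinear expectations to
\cite{DNS,HJLP}. The principle that convergence of generators implies convergence of convex
monotone semigroups is established in \cite{BKN}. Proposition~\ref{prop:sets} is a path-space
version of it, which we prove with Krylov's mollification argument \cite{Kr}. In \cite{FKN}
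first-order corrections of the generator are derived from assumed bounds on transport costs.
These works give sufficient conditions for convergence. To our knowledge, neither the necessary
and sufficient conditions nor the classification below has appeared before.

\medskip
{\bf Contents.} Section~\ref{sec:prel} treats the convergence of general scenario sets.
Section~\ref{sec:choq} introduces iterated spectral risk measures and proves the basic estimate.
In Section~\ref{sec:dsr} we define the limiting risk measures, classify their drivers and relate
them to BSDEs. The limit theorems are stated and proved in Section~\ref{sec:lim}.

\section{Preliminaries}\label{sec:prel}
\subsection{L\'evy processes and random walks}
We normalise the horizon to $1$. Let $\D$ and $\D_1$ be the spaces of $\R^k$-valued RCLL paths
starting at $0$, on $[0,\infty)$ and $[0,1]$ respectively, with the $J_1$-topology. Let $X$ be the
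canonical process and $(\mc F_t)$ its filtration. We write $\Ro=\R^k\setminus\{0\}$ and
$q(u)=\int u\,\td q$. The space $C_b^\infty$ consists of the smooth functions that are bounded
together with each derivative, and $\mc U$ of the bounded continuous functions on $\R^k$ that are
$C^2$ near $0$. We denote by $C_c^+$ the non-negative continuous functions with compact support
in $\Ro$.

Fix an odd $\tau\in C_b^\infty(\R)$ with $0\le\tau'\le1$ and $\tau(s)=s$ on $[-1,1]$. Put
$\chi(y)=(\tau(y_1),\dots,\tau(y_k))$ and $\chi^R(y)=R\chi(y/R)$. Fix also a smooth radially
non-decreasing $\theta$ with $1_{\{|y|\ge1\}}\le\theta\le1_{\{|y|>1/2\}}$, and put
$\theta_R=\theta(\cdot/R)$. A L\'evy process $L$ with triplet $(b,A,\nu)$ has generator
\[
\mc Au=b\cdot\nabla u(0)+\tfrac12\operatorname{tr}(A\nabla^2u(0))
+\int\big(u(y)-u(0)-\nabla u(0)\cdot\chi(y)\big)\nu(\td y),\qquad u\in\mc U.
\]
We use the following classical fact \cite[Chapters 15 and 16]{Ka}.
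\begin{itemize}
\item[(K)] If the convolution powers $q_n^{*n}$ of probability measures converge weakly along a
subsequence, then the limit is the law of $L_1$ for a L\'evy process $L$. Along this subsequence
the associated random walks converge in law to $L$ in $\D$, and $n(q_n(u)-u(0))\to\mc Au$ for all
$u\in\mc U$.
\end{itemize}

\subsection{Convergence of scenario sets}
For each $n$ let $\mc M_n$ be a non-empty, convex, weakly compact set of probability measures on
$\R^k$, and put
\[
I_nu=\max_{q\in\mc M_n}q(u),\qquad G_nu=n(I_nu-u(0)).
\]
Let $\mc P_n$ be the convex set of laws on $\D$ of processes $\sum_{i\le nt}\eta_i$ for which the
conditional law of each $\eta_i$ given its predecessors lies in $\mc M_n$. Put
$\mc E_n[F]=\sup_{Q\in\mc P_n}\E^Q[F]$. By dynamic programming, if $F$ is a bounded continuous
function of $\eta_1,\dots,\eta_m$, then $\mc E_n[F]$ is obtained by applying $I_n$ to these
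variables in reverse order. We consider two conditions:
\begin{itemize}
\item[(B)] $n|q(u)-u(0)|\le C\|u\|_{C^2}$ for all $n$, $q\in\mc M_n$ and $u\in C_b^\infty$;
\item[(T)] $\lim_{R\to\infty}\limsup_n\sup_{q\in\mc M_n}nq(|y|>R)=0$.
\end{itemize}
For a functional $G$ on $C_b^\infty$ write $\mc Gf(x)=G(f(x+\cdot))$, and likewise $\mc G_n$ for
$G_n$. Let $\mc P(G)$ be the set of laws on $\D$ under which
$f(X_t)-\int_0^t\mc Gf(X_s)\td s$ is a supermartingale for every $f\in C_b^\infty$.

We write $\mc P_n\to\mc P$ if every sequence $Q_n\in\mc P_n$ is tight with all limit points in
$\mc P$, and every $Q\in\mc P$ is the limit of such a sequence. In that case the extended
continuous mapping theorem gives
\begin{equation}\label{cmt}
\mc E_n[F_n]\longrightarrow\sup_{Q\in\mc P}\E^Q[F]
\end{equation}
for uniformly bounded Borel $F_n$ with the following property: for each $Q\in\mc P$ and
$Q$-almost every $\eta$, we have $F_n(\eta_n)\to F(\eta)$ whenever $\eta_n\to\eta$.

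\begin{Prop}\label{prop:sets}
Suppose that {\rm(B)} and {\rm(T)} hold and that $G_nu\to Gu$ for all $u\in C_b^\infty$. Then
$\mc P(G)$ is non-empty, convex and compact, its elements have no fixed times of discontinuity,
and $\mc P_n\to\mc P(G)$.
\end{Prop}
\begin{proof}{}
\emph{Step 1: uniformity.} For $w=u-v$, sublinearity and (B) give
\[
|G_nu-G_nv|\le C\|(1-\theta_R)w\|_{C^2}+\|w\|_\infty\sup_{q\in\mc M_n}nq(|y|>R/2).
\]
The same bound holds for $G$, with $\limsup_n$ in the last term. By (T) and the Arzel\`a--Ascoli
theorem, $G_n\to G$ uniformly on every set of functions that is bounded in each $C^m$-norm.
Moreover $\mc Gf$ is bounded, and $|\mc Gf(x)-\mc Gf(x')|\le C\|f\|_{C^3}(|x-x'|\wedge1)$.

Apply the supermartingale property to the translates of $\phi(y)=2|y|^2/(1+|y|^2)$. For
$Q\in\mc P(G)$ and $s\le t$ this yields
\begin{equation}\label{mod}
\E^Q\big[|X_t-X_s|^2\wedge1\,\big|\,\mc F_s\big]\le C(t-s),
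\end{equation}
so there are no fixed discontinuities. By (B) alone, \eqref{mod} also holds for $Q\in\mc P_n$ and
grid times $s,t$.

\emph{Step 2: limit points.} Let $Q_n\in\mc P_n$. By (B), the conditional mean and second moment
of $\chi^R(\eta_i)$ are at most $C_R/n$ in norm. Hence the processes
$\sum_{i\le nt}\chi^R(\eta_i)$ are tight by Aldous' criterion. By (T), $(Q_n)$ is tight. Under
$Q_n$ the sequence $f(X_{j/n})-\frac1n\sum_{i<j}\mc G_nf(X_{i/n})$ is a supermartingale, and
$\mc G_nf\to\mc Gf$ uniformly by Step~1. Passing to the limit at continuity times and using
right-continuity, we see that all limit points lie in $\mc P(G)$.

\emph{Step 3: comparison.} Let $Q\in\mc P(G)$ and put $V_nf(x)=I_n(f(x+\cdot))$. If $f$ is
$1$-Lipschitz and bounded by $1$, then so is each $V_n^jf$. Let $w_j$ be the convolution of
$V_n^jf$ with a smooth probability density supported in $\{|y|\le\delta\}$. For fixed $\delta$
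the $w_j$ are bounded in each $C^m$-norm, uniformly in $n$, $j$ and $f$. A maximum of averages is
at most the average of the maxima, so $V_nw_j\le w_{j+1}$. By \eqref{mod} and Step~1,
\begin{align*}
\E^Q[w_j(X_{s+1/n})|\mc F_s]&\le w_j(X_s)+\tfrac1n\mc Gw_j(X_s)+C_\delta n^{-3/2}\\
&\le V_nw_j(X_s)+\tfrac1n\e_n(\delta)\le w_{j+1}(X_s)+\tfrac1n\e_n(\delta),
\end{align*}
where $\e_n(\delta)\to0$ does not depend on $f$, $j$ or $s$. Iterating, we obtain
\[
\E^Q[f(X_{s+j/n})|\mc F_s]\le V_n^jf(X_s)+2\delta+\tfrac jn\e_n(\delta).
\]
Now let $F=f(X_{t_1},\dots,X_{t_m})$ with $f$ bounded and Lipschitz. Replace each $t_i$ by
$\lfloor nt_i\rfloor/n$ and apply the last inequality to the variables in reverse order, keeping
the earlier ones frozen. Letting $n\to\infty$ and then $\delta\to0$, and using \eqref{mod}, we get
\begin{equation}\label{cyl}
\E^Q[F]\le\liminf_n\mc E_n[F].
\end{equation}

\emph{Step 4: separation.} The laws on $\D$ form a separable metric space. Hence every
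subsequence of $(\mc P_n)$ has a further subsequence that converges in Kuratowski's sense to a
set $\mc P'$. By Step~2, $\mc P'$ is a non-empty compact subset of $\mc P(G)$, and it is convex.
The functionals $F$ of Step~3 are almost surely continuous under each element of $\mc P(G)$.
Thus $\mc P'$ is also compact in the Hausdorff locally convex topology that they generate on the
signed measures. By \eqref{cmt} and \eqref{cyl}, every $Q\in\mc P(G)$ satisfies
$\E^Q[F]\le\max_{Q'\in\mc P'}\E^{Q'}[F]$ for all these $F$. The Hahn--Banach theorem gives
$Q\in\mc P'$. Hence $\mc P'=\mc P(G)$, whatever the subsequence.
\end{proof}

The hypotheses of Proposition~\ref{prop:sets} are also necessary.
\begin{Prop}\label{prop:conv}
Suppose that $\mc E_n[F]$ converges for every $F\in C_b(\D_1)$ and that
$\lim_{R\to\infty}\limsup_n\sup_{Q\in\mc P_n}Q(|X_1|>R)=0$. Then {\rm(B)} and {\rm(T)} hold,
and $G_nu$ converges for every $u\in C_b^\infty$.
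\end{Prop}
\begin{proof}{}
For any choice of $q_n\in\mc M_n$ the sequence $q_n^{*n}$ is tight. Applying (K) along convergent
subsequences, we see that $nq_n(\phi)$ and $nq_n(\chi)$ are bounded, and that
$nq_n(|y|>R_n)\to0$ whenever $R_n\to\infty$. As the choice is arbitrary, (T) follows, and so does
(B) by Taylor's formula.

Let $Q\in\mc P_n$ have conditional laws $q_i$. Then
\[
\E^Q[u(X_{j/n})]-u(0)=\sum_{i\le j}\E^Q\big[q_i(u(X_{(i-1)/n}+\cdot))-u(X_{(i-1)/n})\big].
\]
By (B) and \eqref{mod}, replacing each $X_{(i-1)/n}$ by $0$ changes the sum by at most
$C_u(j/n)^{3/2}$. The new sum is at most $\frac jnG_nu$, with equality for all $j$ if every $q_i$
maximises $q(u)$. So the continuous functional $F_{u,t}(\w)=\frac1t\int_0^tu(\w(s))\td s$
satisfies
\begin{equation}\label{gen}
\big|\mc E_n[F_{u,t}]-u(0)-\tfrac t2G_nu\big|\le C_u(t^{3/2}+1/n),\qquad 0<t\le1.
\end{equation}
Letting $n\to\infty$ and then $t\to0$ shows that $G_nu$ converges.
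\end{proof}

\subsection{Convergence of the risk processes}
For $\w\in\D_1$ and $\eta\in\D$ let $(\w\oplus_t\eta)(s)=\w(s\wedge t)+\eta((s-t)^+)$, $s\le1$.
For $F\in C_b(\D_1)$ define
\begin{equation}\label{rho}
\rho^n_t(F)(\w)=\mc E_n\big[-F(\w\oplus_{\lfloor nt\rfloor/n}X)\big],\qquad
\rho_t(F)(\w)=\sup_{Q\in\mc P(G)}\E^Q\big[-F(\w\oplus_tX)\big].
\end{equation}
\begin{Prop}\label{prop:path}
Under the hypotheses of Proposition~\ref{prop:sets}, $t\mapsto\rho_t(F)(\w)$ is RCLL. If
$\w_n\to\w$ in $\D_1$ and $\w_n$ is constant between the points of the grid of mesh $1/n$, then
$(\w_n,\rho^n(F)(\w_n))\to(\w,\rho(F)(\w))$ in the $J_1$-topology.
\end{Prop}
\begin{proof}{}
Let $r_n\to t$, and let $\alpha_n\to\alpha$ in $\D_1$ with $\alpha$ constant on $[t,1]$. If
$\eta_n\to\eta$ in $\D$ and $\eta$ is continuous at $1-t$, then
$\eta_n((\cdot-r_n)^+)\to\eta((\cdot-t)^+)$ in $\D_1$. This limit has no jump in common with
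$\alpha$, so the sums converge as well. By \eqref{cmt},
\begin{equation}\label{R}
\mc E_n\big[-F(\alpha_n+X_{(\cdot-r_n)^+})\big]\longrightarrow
R(t,\alpha):=\sup_{Q\in\mc P(G)}\E^Q\big[-F(\alpha+X_{(\cdot-t)^+})\big].
\end{equation}
As $\mc P(G)$ is compact, \eqref{R} also holds with $\mc P(G)$ in place of $\mc P_n$.

Choose time changes $\lambda_n$ such that $\lambda_n\to\mathrm{id}$ and
$\w_n\circ\lambda_n\to\w$ uniformly. Let $t_n\to t$, with either all $t_n\ge t$ or all $t_n<t$.
Let $\alpha$ equal $\w$ on $[0,t)$; on $[t,1]$ let it equal $\w(t)$ in the first case and $\w(t-)$
in the second. Both $\w(\cdot\wedge t_n)$ and $\w_n(\cdot\wedge\lambda_n(t_n))$ converge to
$\alpha$. By \eqref{R}, both $\rho_{t_n}(F)(\w)$ and $\rho^n_{\lambda_n(t_n)}(F)(\w_n)$ converge
to $R(t,\alpha)$. Therefore $\rho(F)(\w)$ is RCLL, and
$\sup_t|\rho^n_{\lambda_n(t)}(F)(\w_n)-\rho_t(F)(\w)|\to0$.
\end{proof}

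\section{Iterated Choquet integrals}\label{sec:choq}
From now on $L^n_t=\sum_{i\le nt}\xi_i^n$ is a random walk with i.i.d.\ increments of law $\mu_n$,
and $\nu_n=n\mu_n$. Our only standing assumption is that \emph{$L^n$ converges in law to a L\'evy
process $L$}, with triplet $(b,A,\nu)$. Each $\Psi_n:[0,1]\to[0,1]$ is continuous, concave and
non-decreasing, with $\Psi_n(0)=0$ and $\Psi_n(1)=1$. The Choquet integral is
\[
\mathsf C^n(u)=\int_0^\infty\Psi_n(\mu_n(u>x))\td x-\int_{-\infty}^0\big(1-\Psi_n(\mu_n(u>x))\big)\td x .
\]
For bounded Borel $u$ it equals $\max_{q\in\mc M_n}q(u)$ \cite[Chapter 10]{Den}, where
\[
\mc M_n=\{q:\ q(B)\le\Psi_n(\mu_n(B))\text{ for all Borel sets }B\}.
\]
This set of probability measures is convex and weakly compact, and it contains $\mu_n$.

The \emph{iterated spectral risk measure} of the position $F(L^n)$ is defined by
$\Sn_1(F)=-F(L^n)$ and by the rule that $\Sn_{(i-1)/n}(F)$ is obtained from $\Sn_{i/n}(F)$ by
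applying $\mathsf C^n$ in the variable $\xi_i^n$. It is constant between grid points. For
$F\in C_b(\D_1)$ we have $\Sn_t(F)=\rho^n_t(F)(L^n)$. By monotone convergence,
$\Sn_0(-B)=\mc E_n[B]$ for all continuous $B\ge0$. If $|F-F'|\le B$, then
$|\Sn_t(F)-\Sn_t(F')|\le\Sn_t(-B)$. The right-hand side is a non-negative supermartingale because
$\mu_n\in\mc M_n$. Hence
\begin{equation}\label{max}
\P\Big(\sup_t|\Sn_t(F)-\Sn_t(F')|>\e\Big)\le\e^{-1}\Sn_0(-B).
\end{equation}

The functions $\G_n^\pm$ in \eqref{Gam} are concave and non-negative, and $\G_n^-(x)\le x$. The
function $\Phi_n(x)=x+\G_n^+(x)=n\Psi_n(x/n)$ is non-decreasing. The one-step driver is
\begin{equation}\label{gn}
g_n(u)=n\big(\mathsf C^n(u)-\mu_n(u)\big)
=\int_0^\infty\big[\G_n^+(\nu_n(u>x))+\G_n^-(\nu_n(u<-x))\big]\td x .
\end{equation}
It is non-negative and sublinear, and it is unchanged when a constant is added to $u$. With
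$[u]_\e=(-\e)\vee u\wedge\e$, formula \eqref{gn} gives
\begin{equation}\label{split}
g_n(u)=g_n([u]_\e)+g_n(u-[u]_\e).
\end{equation}
We shall use the following conditions.
\begin{itemize}
\item[(C0)] $\sup_ng_n(\pm\chi_i)<\infty$ for $i=1,\dots,k$.
\item[(C1)] $\lim_{R\to\infty}\limsup_nn\Psi_n(\mu_n(|y|>R))=0$.
\item[(C1$'$)] $\lim_{R\to\infty}\limsup_n\int_R^\infty n\Psi_n(\mu_n(|y|>x))\td x=0$.
\item[(C2)] $\int_0^\infty\G_n^\pm(\nu_n(v>x))\td x$ converges for both signs and every $v\in C_c^+$.
\item[(C3)] $n\,\mathsf C^n(z\cdot\chi)$ has a finite limit for every $z\in\R^k$.
\end{itemize}
Note that (C1) is (T) and follows from (C1$'$). The integrals in (C2) are $g_n(\pm v)$. By (K),
(C3) says that $g_n(z\cdot\chi)$ converges, so it implies (C0).

\begin{Lemma}\label{lem:key}
Under {\rm(C0)} there is a constant $C$ such that
\[
n\int(|y|\wedge1)\,|q-\mu_n|(\td y)\le C\qquad\text{for all $n$ and all }q\in\mc M_n .
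\]
In particular {\rm(B)} holds, $\Phi_n(\nu_n(|y|>\e))$ is bounded in $n$ for each $\e>0$, and
\begin{equation}\label{lip}
|g_n(u)-g_n(v)|\le Cc\qquad\text{if } |u(y)-v(y)|\le c\,(|y|\wedge1)\text{ for all }y .
\end{equation}
\end{Lemma}
\begin{proof}{}
Put $D(p)=n(\Psi_n(p)-p)$ and $\sigma=n(q-\mu_n)$. Then $g_n(u)=\int_\R D(\mu_n(u>x))\td x$, and
$-D(1-\mu_n(B))\le\sigma(B)\le D(\mu_n(B))$ for all $B$. The function $D$ is concave and vanishes
at $0$ and $1$. So $D(p)\le2D(r)$ and $D(1-p)\le2D(1-r)$ for $p\le r\le1/2$. The Hahn
decomposition of $\sigma$ now gives
\[
|\sigma|(B)\le2D(\mu_n(B))+2D(1-\mu_n(B))\qquad\text{if }\mu_n(B)\le1/2.
\]
Let $u=\chi_i$, and let $m$ be a median of $u$ under $\mu_n$. Apply this bound to $\{u>x\}$ for
$x>m$ and to $\{u<x\}$ for $x<m$. Integrating in $x$, we obtain
\[
\int|u-m|\,\td|\sigma|\le2g_n(u)+2g_n(-u).
\]
Let $D^*=\max D\le n$. Concavity gives $D(p)\ge D^*\min(p,1-p)$, and hence
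\begin{equation}\label{med}
D^*\mu_n(|u-m|)\le g_n(u),\qquad D^*|m|\le g_n(u)+n|\mu_n(u)|.
\end{equation}
Since $|\sigma|(\R^k)\le2D^*$, it follows that
$\int|u|\,\td|\sigma|\le4g_n(u)+2g_n(-u)+2n|\mu_n(u)|$. This is bounded by (C0) and (K). Summing
over $i$ proves the estimate, because $\sum_i|\chi_i(y)|\ge|y|\wedge1$. The remaining assertions
follow from it, (K) and Taylor's formula.
\end{proof}

\section{Spectral drivers and their risk measures}\label{sec:dsr}
\subsection{Classification of the drivers}
By a \emph{measure distortion} we mean a map $\G:[0,\infty]\to[0,\infty]$ that is finite, concave
and non-decreasing on $(0,\infty)$, with $\G(0)=0$ and $\G(\infty)=\lim_{x\to\infty}\G(x)$. It may
jump at $0$. We write $\G\preceq\tilde\G$ if $\G(\infty)\le\tilde\G(0+)$. A measure is
\emph{s-finite} if it is a countable sum of finite measures.

\begin{Def}\label{def:driver}
A \emph{spectral driver} for $\nu$ is a functional on $\mc U$ of the form
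\[
g(u)=h(\nabla u(0))+J(u-u(0)),\qquad
J(u)=\int_0^\infty\big[\kappa(u>x)+\G_-(\nu(u<-x))\big]\td x,
\]
with the following ingredients.
\begin{itemize}
\item[(i)] The function $h:\R^k\to[0,\infty)$ is sublinear, and $\G_\pm$ are measure distortions
with $\G_-(x)\le x$.
\item[(ii)] For open $O\subset\Ro$ we have $\kappa(O)=\G_+(\nu(O))\vee\sup_j\G_j(m_j(O))$. Here
the \emph{layers} $(\G_j,m_j)$ form a countable, possibly empty, family of measure distortions
and s-finite measures on $\Ro$. Any two distortions with different indices $j$ are comparable
under $\preceq$, and $\G_j\preceq\G_+$ for all $j$ if $\nu\ne0$.
\item[(iii)] $J(\pm(|y|\wedge1))<\infty$, and $\kappa(|y|>R)\to0$ as $R\to\infty$.
\end{itemize}
The driver is \emph{regular} if it has no layers and $\G_+(0+)=0$. We then write
$g=g[h,\G_+,\G_-]$.
\end{Def}

The drivers of \cite{MPS} are regular with $h=0$. The layers affect $\kappa(O)$ only if
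$\nu(O)=0$: they describe jumps that disappear from the model in the limit but are still charged
by the risk measure (Example~\ref{ex}(ii)). The set function $\kappa$ is monotone and continuous
along increasing unions.

Choose a countable set $\mc T_0$ of smooth elements of $C_c^+$ such that each $v\in C_c^+$ is a
uniform limit of members of $\mc T_0$ supported in a common compact subset of $\Ro$. A spectral
driver is determined by its values at $\pm v$, $v\in\mc T_0$, and at $z\cdot\chi$,
$z\in\mathbb Q^k$. Indeed, the former determine $J$, by uniform and then monotone approximation,
and the latter then determine $h$. Let $\mc T$ consist of these functions together with
$\theta_R$, $R\in\mathbb N$.

\begin{Prop}\label{prop:comp}
Under {\rm(C0)} and {\rm(C1)}, every subsequence has a further subsequence along which $g_n$
converges on $\mc U$ to a spectral driver $g$. One can represent $g$ so that, along this
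subsequence,
\begin{equation}\label{h}
h(z)=\lim_{\e\to0}\lim_ng_n([z\cdot\chi]_\e)
\end{equation}
and, if $\nu\ne0$, so that $\G_\pm=\lim_n\G_n^\pm$, with no layers when $\G_+(0+)=0$.
\end{Prop}
\begin{proof}{}
We pass to subsequences countably many times without changing the notation.

\emph{Step 1: the distortions.} By concavity we may assume that $\G_n^\pm\to\G_\pm$ locally
uniformly on $(0,\infty)$. Here $\G_-$ is a measure distortion with $\G_-(x)\le x$, and $\G_+$ is
either a measure distortion or identically infinite. By Lemma~\ref{lem:key}, the latter is
possible only if $\nu=0$, and then $\G_+$ does not enter $\kappa$. Put $c_0=\G_+(0+)\le\infty$.

For rational $c\in(0,c_0)$ and $n>c$, define $a_n(c)$ by $\Phi_n(a_n(c))=c$. Then $a_n(c)\to0$.
We may assume that all ratios $a_n(c)/a_n(c')$ converge in $[0,\infty]$. Call $c$ and $c'$
equivalent if the limit is positive and finite, and choose one representative $j$ from each
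class. The concave functions $\Phi_n(a_n(j)x)$ lie between $j(x\wedge1)$ and $j(x\vee1)$, so we
may assume that they converge to a measure distortion $\G_j$. Since $\Phi_n$ is monotone and
$a_n(j)\to0$, we have $\G_j(\infty)\le c_0$. If $j<j'$, then $a_n(j)/a_n(j')\to0$, and therefore
$\G_j\preceq\G_{j'}$.

\emph{Step 2: the measures.} Fix $j$ and put $m^n=\nu_n/a_n(j)$. We may assume that $m^n(B)$
converges in $[0,\infty]$ for each $B$ in a countable base of relatively compact open balls of
$\Ro$. Let $U$ be the union of the balls with a finite limit. We may also assume that $m^n$
converges vaguely on $U$. Define $m_j$ as this vague limit, plus an infinite mass at each point of
a countable dense subset of $\Ro\setminus U$. For $v\in C_c^+$ we then have
\[
m^n(v>x)\to m_j(v>x)\qquad\text{for all but countably many }x>0 .
\]
Indeed, if $x>\sup_{\Ro\setminus U}v$, then $\{v\ge x\}$ is a compact subset of $U$. If $x$ is
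below this supremum, then $m^n(v>x)\to\infty=m_j(v>x)$.

\emph{Step 3: functions vanishing near $0$.} Let $v\in C_c^+$ and $O=\{v>x\}$. For almost every
$x>0$ we have $\nu_n(O)\to\nu(O)$ and $\nu_n(O)/a_n(j)\to m_j(O)$ for all $j$. We claim that then
\begin{equation}\label{kap}
\G_n^+(\nu_n(O))\to\kappa(O),\qquad \G_n^-(\nu_n(O))\to\G_-(\nu(O)).
\end{equation}
Only the first limit in the case $\nu(O)=0$ needs proof, and there we may replace $\G_n^+$ by
$\Phi_n$. Clearly $\liminf\Phi_n(\nu_n(O))\ge\G_j(m_j(O))$ for each $j$, and
$\limsup\Phi_n(\nu_n(O))\le c_0$. Suppose that this upper limit exceeds a rational $c>0$. Let $j$
represent $c$, and put $r=\lim a_n(c)/a_n(j)$. Then $m_j(O)\ge r$, so $\kappa(O)\ge\G_j(r)=c$.
This proves \eqref{kap}.

By Lemma~\ref{lem:key} and bounded convergence, $g_n(\pm v)\to J(\pm v)$. Exhausting
$\{|y|>R\}$ by sets $O$ as above gives $\kappa(|y|>R)\le\limsup\Phi_n(\nu_n(|y|>R))$, which tends
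to $0$ by (C1). Now let $w$ be bounded and continuous, and vanish near $0$. Then
\[
|g_n(w)-g_n((1-\theta_R)w)|\le2\|w\|_\infty\Phi_n(\nu_n(|y|>R/2)),
\]
and $J((1-\theta_R)w)\uparrow J(w)$. Hence $g_n(w)\to J(w)$. Together with \eqref{lip} and
monotone convergence this also gives $J(\pm(|y|\wedge1))\le C$.

\emph{Step 4: the origin.} By \eqref{lip} we may assume that $g_n(z\cdot\chi)$ converges for
every $z$. By \eqref{split} and Step~3, the limit \eqref{h} exists, and it equals
$\lim_ng_n(z\cdot\chi)-J(z\cdot\chi)$. It is non-negative. Let $u\in\mc U$ with $u(0)=0$, and put
$z=\nabla u(0)$. For $\e\le1$,
\[
\big|[u]_\e-[z\cdot\chi]_\e\big|\le\min(2\e,C|y|^2)\le C'\sqrt\e\,(|y|\wedge1).
\]
By \eqref{split}, \eqref{lip} and Step~3, it follows that $g_n(u)\to g(u)=h(z)+J(u)$. Finally,
$J(z\cdot\chi^\e)\to0$ as $\e\to0$, by dominated convergence. So
$h(z)=\lim_{\e\to0}g(z\cdot\chi^\e)$ is a limit of sublinear functions of $z$, and is sublinear.
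\end{proof}

Conversely, every spectral driver arises in this way.
\begin{Prop}\label{prop:att}
For every L\'evy process $L$ and every spectral driver $g$ for its L\'evy measure, there exist
walks $L^n$ converging in law to $L$ and distortions $\Psi_n$ such that {\rm(C0)} and {\rm(C1)}
hold and $g_n\to g$ on $\mc U$.
\end{Prop}
\begin{proof}{}
Call such a pair $(L,g)$ attainable. It is enough to arrange that $L^n_1\to L_1$ in law and that
$g_n\to g$ on $\mc T$. Indeed, (C0) is then clear, (C1) follows from
$\Phi_n(\nu_n(|y|>R))\le\nu_n(\theta_R)+g_n(\theta_R)$, and Proposition~\ref{prop:comp} gives
convergence on $\mc U$. As $\mc T$ is countable, a diagonal argument shows that $(L,g)$ is
attainable if there are attainable pairs $(L^{(l)},g^{(l)})$ with $L^{(l)}_1\to L_1$ in law and
$g^{(l)}\to g$ on $\mc T$. In the approximations below $b$ and $A$ are kept fixed.

\emph{Step 1: $g=g[0,\G_+,\G_-]$ with $\G_\pm$ bounded.} Let $\mu_n$ be the law of $L_{1/n}$, and
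define $\Psi_n$ through
\[
\G_n^+(x)=\frac{\G_+(x)+\G_-(n-x)-\frac xn\G_+(n)-(1-\frac xn)\G_-(n)}{1+\G_+(n)/n}.
\]
This function is concave, vanishes at $0$ and $n$, and has slope at least $-1$. So $\Psi_n$ is a
concave probability distortion. The $\G_n^\pm$ are uniformly bounded and converge locally
uniformly on $[0,\infty)$ to $\G_\pm$. By bounded convergence in \eqref{gn}, $g_n\to g$.

\emph{Step 2: $g=g[h,\G_+,\G_-]$ with $\G_\pm$ bounded, $\nu$ finite and
$h(z)=\max_{i\le r}(z\cdot a_i)^+$, $a_i\in\Ro$.} Put
\[
\nu^{(l)}=\nu+l^3\sum_{i\le r}\delta_{a_i/l^2},\qquad \G_+^{(l)}(x)=\G_+(x)+\min(x/l,\,l^2),
\]
and let $g^{(l)}=g[0,\G^{(l)}_+,\G_-]$, taken with respect to $\nu^{(l)}$. The added measure has
second moment $O(1/l)$, so $L^{(l)}\to L$ in law. Let $u\in\mc T$ and
$s_l=\max_iu(a_i/l^2)^+$, so that $l^2s_l\to h(\nabla u(0))$. The new term
$\min(\nu^{(l)}(u>x)/l,\,l^2)$ equals $l^2$ for $0<x<s_l$ and is at most $\nu(\Ro)/l$ for $x>s_l$.
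The other integrands are bounded, and they change only for $x=O(l^{-2})$. Hence
$g^{(l)}(u)\to g(u)$.

\emph{Step 3: as in Step 2, but allowing $\G_+(0+)>0$ and finitely many bounded layers with
finite measures.} Put $(\G_0,m_0)=(\G_+,\nu)$; if $\nu=0$, take for $\G_0$ a large constant on
$(0,\infty)$. Number the layers so that $\G_0\succeq\G_1\succeq\dots\succeq\G_s$, and put
$\G_{s+1}=0$. Define
\[
\nu^\e=\sum_{j=0}^s\e^jm_j,\qquad
\G_+^\e(x)=\sum_{j=0}^s\min\big\{\G_j(x/\e^j)-\G_{j+1}(\infty),\ x/\e^{j+1/2}\big\},\quad x>0 .
\]
Then $\G^\e_+$ is a measure distortion, bounded uniformly in $\e$, with $\G_+^\e(0+)=0$. Given
$O$, let $i$ be the first index with $m_i(O)>0$, and evaluate the sum at $x=\nu^\e(O)$. As
$\e\to0$, the $j$th term tends to
\[
0\quad(j<i),\qquad \G_i(m_i(O))-\G_{i+1}(\infty)\quad(j=i),\qquad
\G_j(\infty)-\G_{j+1}(\infty)\quad(j>i).
\]
Thus $\G_+^\e(\nu^\e(O))\to\G_i(m_i(O))=\kappa(O)$. If there is no such $i$, both sides vanish.
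By bounded convergence, the drivers $g[h,\G^\e_+,\G_-]$ for $\nu^\e$ converge to $g$.

\emph{Step 4: the general case.} Keep the first $l$ layers and the first $l$ finite summands of
each $m_j$. Truncate all distortions at $l$, and restrict $\nu$ to $\{|y|>1/l\}$. As $h$ is the
support function of a compact convex set containing $0$, it is an increasing limit of functions
as in Step~2. The resulting drivers are covered by Step~3, and they increase to $g$.
\end{proof}

\subsection{The dynamic risk measures}
Let $g$ be a spectral driver for $\nu$, and put $\mc P^g=\mc P(\mc A+g)$. By
Proposition~\ref{prop:att} and Lemma~\ref{lem:key}, Propositions~\ref{prop:sets} and
\ref{prop:path} apply with $G=\mc A+g$. The set $\mc P^g$ contains the law of $L$, since $g\ge0$.

\begin{Def}
The \emph{dynamic spectral risk measure} with driver $g$ is
\[
\rho^g_t(F)=\sup_{Q\in\mc P^g}\E^Q[-F(\w\oplus_tX)]\Big|_{\w=L},\qquad F\in C_b(\D_1).
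\]
\end{Def}
Put $\|F\|_g=\sup_{Q\in\mc P^g}\E^Q|F|$. We have
$|\rho^g_t(F)-\rho^g_t(F')|\le\rho^g_t(-|F-F'|)$. Passing to the limit in the maximal inequality
for the supermartingales $\Sn(-|F-F'|)$ therefore gives
\begin{equation}\label{max2}
\P\Big(\sup_t|\rho_t^g(F)-\rho_t^g(F')|>\e\Big)\le\e^{-1}\|F-F'\|_g .
\end{equation}
So $\rho^g$ extends by continuity, as an RCLL process, to the closure of $C_b(\D_1)$ under
$\|\cdot\|_g$. We call a Borel functional \emph{$g$-continuous} if its set of discontinuity
points is null under every $Q\in\mc P^g$.

We next check that this definition extends the one in \cite{MPS}. Write the Gaussian part of $L$
as $\Sigma W$, where $W$ is a standard Brownian motion and $\Sigma$ has full column rank. Let
$\tilde N$ be the compensated jump measure of $L$.

\begin{Prop}\label{prop:bsde}
Let $g=g[h,\G_+,\G_-]$, where $\G_\pm'\in L^2(0,\nu(\Ro))$ and $h(z)=\tilde h(\Sigma^\top z)$ with
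$\tilde h$ sublinear. Then on $[0,1]$ every $Q\in\mc P^g$ is absolutely continuous with respect to
the law of $L$. If $F(L)$ is square-integrable, then $\rho^g(F)=Y$, where
\[
Y_t=-F(L)+\int_t^1\bar g(Z_s,U_s)\td s-\int_t^1Z_s\cdot\td W_s
-\int_t^1\!\!\int U_s(y)\tilde N(\td s,\td y)
\]
and $\bar g(\zeta,u)=\tilde h(\zeta)+J(u)$.
\end{Prop}
\begin{proof}{}
For $v\ge0$ with decreasing rearrangement $v^*$, we have
$\int_0^\infty\G_\pm(\nu(v>x))\td x=\int_0^{\nu(\Ro)}v^*\G_\pm'\,\td s$, and this functional is
monotone and sublinear \cite{Den}. So $\bar g$ is sublinear and Lipschitz with respect to the
norm of $L^2(\nu)$, and the BSDE has a unique square-integrable solution \cite{BBP}. Write
$\bar{\mc E}[\xi]$ for $Y_0$ when the terminal value is $\xi$.

The subgradients $(\beta,H)$ of $\bar g$ form a bounded set, and $H\ge-1$ because $\G_-(x)\le x$.
For a predictable process with values in this set, the stochastic exponential $M$ of
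$\int\beta\cdot\td W+\int\!\!\int H\,\td\tilde N$ is a non-negative martingale with
$\E M_1^2\le C$. The product rule gives
\[
\E[M_1\xi]=Y_0-\E\int_0^1M_s\big(\bar g(Z_s,U_s)-\beta_s\cdot Z_s-\nu(H_sU_s)\big)\td s\le Y_0 .
\]
Equality holds for the subgradient of minimal norm at $(Z_s,U_s)$. Thus $\bar{\mc E}$ is
monotone, sublinear and Lipschitz on $L^2$.

In this proof only, put $I_nu=\bar{\mc E}[u(L_{1/n})]$, and let $\mc M_n$ be the set of
probability measures $q$ with $q(u)\le I_nu$ for all $u\in C_b$. By the above, $\mc M_n$ is convex
and compact and $I_nu=\max_{\mc M_n}q(u)$. With $G=\mc A+g$, It\^o's formula shows that
\[
\bar{\mc E}\Big[u(L_t)-\int_0^t\mc Gu(L_s)\td s\Big]=u(0),\qquad u\in C_b^\infty .
\]
Hence $|G_nu|\le\|\mc Gu\|_\infty\le C\|u\|_{C^2}$ and $G_nu\to Gu$. This gives (B), and also (T)
because $G\theta_R\to0$.

Consider a bounded terminal value $\Xi(V,L_{t+\cdot}-L_t)$, where $V$ is known at time $t$ and
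$\Xi$ is continuous in its first argument. Then $Y_t=\bar{\mc E}[\Xi(a,L)]|_{a=V}$. For simple $V$
this follows from uniqueness and the stationary independent increments of $L$, and in general by
$L^2$-approximation. It follows by induction that
$\mc E_n[F]=\bar{\mc E}[F(L_{\lfloor n\cdot\rfloor/n})]$ for $F\in C_b(\D_1)$. The same holds for
the functionals $F(\w\oplus_t\cdot)$, which are continuous at paths without a jump at $1-t$. By
Proposition~\ref{prop:sets} and $L^2$-continuity,
\[
\sup_{Q\in\mc P^g}\E^Q[-F(\w\oplus_tX)]=\bar{\mc E}[-F(\w\oplus_tL)].
\]
So $\rho^g(F)=Y$ for $F\in C_b(\D_1)$. Taking $t=0$ gives $\|F\|_g\le C\|F(L)\|_{L^2}$ for such
$F$. Thus each $Q\in\mc P^g$ has a density of $L^2$-norm at most $C$, and the inequality holds for
all Borel $F$. The general case follows from \eqref{max2} and the $L^2$-stability of the BSDE.
\end{proof}

\section{Limit theorems}\label{sec:lim}
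Recall that the walks $L^n$ are only assumed to converge in law to $L$, and that the concave
distortions $\Psi_n$ are arbitrary. A functional has \emph{linear growth} if
$|F(\w)|\le c(1+\|\w\|_\infty)$ for some $c$.

\begin{Thm}\label{main}
{\bf (i)} The following are equivalent.
\begin{itemize}
\item[\rm(a)] $\Sn_0(F)$ converges for every $F\in C_b(\D_1)$, and
$\lim_{R\to\infty}\limsup_n\Sn_0(-1_{\{|\w(1)|>R\}})=0$.
\item[\rm(b)] Conditions {\rm(C1)}, {\rm(C2)} and {\rm(C3)} hold.
\item[\rm(c)] There is a spectral driver $g$ for $\nu$ such that, for every bounded $g$-continuous
$F$,
\begin{equation}\label{flt}
\big(L^n,\Sn(F)\big)\stackrel{\rm d}{\longrightarrow}\big(L,\rho^g(F)\big)
\quad\text{in the $J_1$-topology on }[0,1].
\end{equation}
\end{itemize}
In that case $g$ is unique and $g=\lim g_n$ on $\mc U$. For every $L$, every spectral driver
occurs for suitable walks and distortions.

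\smallskip\noindent
{\bf (ii)} Suppose that $\mathsf C^n(|y|)<\infty$ for each $n$, so that $\Sn$ is defined on
functionals of linear growth. The following are equivalent.
\begin{itemize}
\item[\rm(a$'$)] $\Sn_0(F)$ has a finite limit for every continuous $F$ of linear growth.
\item[\rm(b$'$)] Conditions {\rm(C1$'$)}, {\rm(C2)} and {\rm(C3)} hold.
\item[\rm(c$'$)] For some spectral driver $g$, \eqref{flt} holds for every $g$-continuous $F$ of
linear growth.
\end{itemize}
\end{Thm}

For a prescribed regular limit the conditions take a simpler form.
\begin{Thm}\label{thm:given}
Let $\nu\ne0$ and $g=g[h,\G_+,\G_-]$. Statement {\rm(c)} holds with this $g$ if
\begin{align}
\G_n^\pm(x)&\to\G_\pm(x)&&\text{for }0<x<\nu(\Ro),\label{pt}\\
g_n(z\cdot\chi)&\to g(z\cdot\chi)&&\text{for }z\in\R^k.\label{dr}
\end{align}
If $\nu$ has no atoms, these two conditions are also necessary.
\end{Thm}

Finally, we give a criterion that does not involve the walks. Put
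\[
\gamma_n=\Psi_n'-1,\qquad K_n=n\int_0^1\min(|\gamma_n|,\gamma_n^2)\,\td p .
\]
Up to absolute constants, $K_n$ equals $n\int_0^1(\sqrt{\Psi_n'}-1)^2\td p$, the Hellinger
quantity that appears in the contiguity criterion of \cite{OvZ}.

\begin{Thm}\label{thm:univ}
Let $A=0$, and let $\nu\ne0$ have no atoms. Statement {\rm(c)} holds for \emph{every} sequence of
walks converging in law to $L$ if and only if $\sup_nK_n<\infty$ and the $\G_n^\pm$ converge
pointwise on $(0,\nu(\Ro))$ to limits $\G_\pm$ with $\G_+(0+)=0$. The driver is then
$g[0,\G_+,\G_-]$ for all walks. The `if' part remains true when $\nu$ has atoms.
\end{Thm}

\begin{Rem}
{\bf (i)} By \eqref{lip}, every limit satisfies $0\le g(u)\le C\|u\|_{C^1}$. So no choice of walks
and distortions changes the second-order part of $\mc A$. In particular, volatility uncertainty
as in \cite{DNS} cannot arise from iterated spectral risk measures.

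\smallskip\noindent
{\bf (ii)} The limit theorem of \cite{MPS} is a special case. Its hypotheses, recalled in the
Introduction, give \eqref{pt}, and $K_n\le2\max\G_n^+$ is bounded. So Theorem~\ref{thm:univ}
applies. Its walks satisfy $\nu_n(|y|>x)\le C/x^2$. Since $\G_n^+\le2\G_+$ on $(0,n/2)$ for large
$n$, the integrability of $\G_+(x)x^{-3/2}$ gives (C1$'$). The same integrability, for both
signs, makes $\G_\pm(x)/\sqrt x$ bounded. Therefore
$\G_\pm'(x)^2\le\G_\pm(x)^2/x^2\le C\G_\pm(x)x^{-3/2}$, and Proposition~\ref{prop:bsde} identifies
the limit with the DSR of \cite{MPS}. It also shows that $g$-continuity means almost sure
continuity under the law of $L$ in this case.
\end{Rem}

\begin{Example}\label{ex}
{\bf (i)} \emph{No scaling.} Let $\Psi_n=\Psi$ for all $n$, where $\Psi$ is not the identity. If
(c) holds, then $L$ has finite variation. Indeed, $D^*$ in \eqref{med} is now a positive multiple
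of $n$. So $\nu_n(|y|\wedge1)$ is bounded, which forces $A=0$ and $\nu(|y|\wedge1)<\infty$.

Conversely, let $L_t=b_0t+\sum_{s\le t}\Delta L_s$ have finite variation, with $\nu\neq0$. Let
$\Psi'(0+)<\infty$, as for Expected Shortfall, and let $\mu_n$ be the law of $L_{1/n}$. For
$w=[z\cdot\chi]_\e$,
\[
g_n(w)\le Cn\,\E|w(L_{1/n})-w(b_0/n)|\le C\int\min(2\e,|z||y|)\,\nu(\td y).
\]
This gives (C0), and $h=0$ in \eqref{h}; (C1) is clear. By Proposition~\ref{prop:comp}, (b) holds,
and the limit is regular with $\G_+(x)=(\Psi'(0+)-1)x$ and $\G_-(x)=(1-\Psi'(1-))x$. The set
$\mc P^g$ contains the L\'evy law with drift $b_0$ and L\'evy measure $\Psi'(0+)\nu$. If
$\nu(\Ro)=\infty$, this law is singular to that of $L$, by the strong law for the number of small
jumps.

\smallskip\noindent
{\bf (ii)} \emph{A layer.} Let $\mu_n=(1-n^{-2})\delta_0+n^{-2}\delta_a$ with $a\ne0$, and let
$\Psi_n(p)=\min(np,1)$. Then $L=0$, but $g_n(u)\to(u(a)-u(0))^+$.
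\end{Example}

\begin{proof}{ of Theorem~\ref{main}}
We begin with part (i).

(a)$\Rightarrow$(b). By Proposition~\ref{prop:conv} and (K), condition (C1) holds and $g_n$
converges on $C_b^\infty$. This gives (C3) and (C0). All subsequential limits in
Proposition~\ref{prop:comp} agree on $\mc T$, so they coincide. Hence $g_n$ converges on $\mc U$,
which gives (C2).

(b)$\Rightarrow$(c). By (C2) and (C3), the subsequential limits in Proposition~\ref{prop:comp}
coincide. So $g_n$ converges on $\mc U$ to a spectral driver $g$, and $G_n\to\mc A+g$. By
Lemma~\ref{lem:key} and Proposition~\ref{prop:sets}, $\mc P_n\to\mc P^g$.
Proposition~\ref{prop:path} and Skorokhod's representation theorem give \eqref{flt} for
$F\in C_b(\D_1)$.

Now let $F$ be bounded and $g$-continuous. Choose $F_j^\pm\in C_b(\D_1)$ that decrease and
increase, respectively, to the upper and lower semicontinuous envelopes of $F$. Put
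$B_j=F_j^+-F_j^-$. The functions $Q\mapsto\E^Q[B_j]$ are continuous on the compact set $\mc P^g$
and decrease to $0$. By Dini's theorem,
\[
\lim_j\lim_n\Sn_0(-B_j)=\lim_j\|B_j\|_g=0 .
\]
Since $|F-F_j^-|\le B_j$, the process $\rho^g(F)$ is defined, and \eqref{max} and \eqref{max2}
transfer \eqref{flt} from $F_j^-$ to $F$.

(c)$\Rightarrow$(a). Evaluation at time $0$ is continuous, so $\Sn_0(F)\to\rho_0^g(F)$. For
$F(\w)=-\theta_R(\w(1))$ this limit tends to $0$ as $R\to\infty$, because $\mc P^g$ is compact.

Applying \eqref{gen} to the sequence of Proposition~\ref{prop:att} shows that
$(\mc A+g)u=\lim_{t\to0}\frac2t(\rho_0^g(-F_{u,t})-u(0))$ for $u\in C_b^\infty$. So $g$ is
determined by $\rho^g$. The last assertion of (i) follows from Proposition~\ref{prop:att}.

We turn to part (ii). The implication (c$'$)$\Rightarrow$(a$'$) is clear.

(b$'$)$\Rightarrow$(c$'$). Let $|F|\le c(1+\|\w\|_\infty)$ and
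$B_M=(c(1+\|\w\|_\infty)-M)^+$, so that $|F-[F]_M|\le B_M$. By (B) and Doob's inequality, the
supremum over $[0,1]$ of $|\sum_{i\le nt}\chi^R(\eta_i)|$ has second moment at most $C_R$ under
every $Q\in\mc P_n$. Also $|y-\chi^R(y)|\le\sqrt k\,(|y|-R)^+$. Therefore
\[
\Sn_0(-B_M)=\mc E_n[B_M]\le\frac{C_R'}M+c\sqrt k\int_R^\infty n\Psi_n(\mu_n(|y|>x))\td x .
\]
By (C1$'$), $\limsup_n\mc E_n[B_M]\to0$ as $M\to\infty$. By lower semicontinuity,
$\|B_M\|_g\le\liminf_n\mc E_n[B_M]$. So \eqref{max} and \eqref{max2} transfer \eqref{flt} from
$[F]_M$ to $F$.

(a$'$)$\Rightarrow$(b$'$). The sequence $\Sn_0(-|\w(1)|)$ is bounded. So (a) holds, and with it
(C2) and (C3). Let $\Lambda(\w)$ be the size of the largest jump of $\w$; this is a continuous
functional of linear growth. Put
\[
p_n(x)=\Psi_n(\mu_n(|y|>x)),\qquad \pi_n(x)=1-(1-p_n(x))^n .
\]
Every $Q\in\mc P_n$ satisfies $Q(\Lambda>x)\le\pi_n(x)$. Equality holds for almost every $x$ when
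the increments are i.i.d.\ with a law that maximises $q(\arctan|y|)$. Hence, for bounded Borel
$\beta\ge0$,
\[
\Sn_0\Big(-\int_0^\Lambda\beta(x)\td x\Big)=\int_0^\infty\beta(x)\pi_n(x)\td x .
\]
By (a$'$), $(\pi_n)$ is weakly Cauchy in $L^1(0,\infty)$, and so it is weakly convergent. The
Dunford--Pettis theorem gives $\sup_n\int_R^\infty\pi_n\,\td x\to0$. As $\pi_n$ is
non-increasing, $\pi_n\le1/2$ beyond some level that does not depend on $n$. There
$np_n\le-\log(1-\pi_n)\le2\pi_n$, and (C1$'$) follows.
\end{proof}

\begin{proof}{ of Theorem~\ref{thm:given}}
Assume \eqref{pt} and \eqref{dr}. If $\nu(|y|\ge R)<\delta<\nu(\Ro)$, then
$\limsup\Phi_n(\nu_n(|y|>R))\le\delta+\G_+(\delta)$. This gives (C1), and (C0) follows from
\eqref{dr}. By \eqref{pt}, every subsequential limit in Proposition~\ref{prop:comp} is regular and
has the same $J$ as $g$. By \eqref{dr} it has the same $h$. So $g_n\to g$, and
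Theorem~\ref{main} applies.

Conversely, if (c) holds with $g$, then $g_n\to g$, which gives \eqref{dr}. Let $B\subset\Ro$ be
compact with $\nu(B)>0$, and let $v_j\in C_c^+$ decrease to $1_B$, with $v_j\le1$. The sets
$\{v_j>x\}$, $x<1$, have positive $\nu$-measure, so layers play no role on them. Thus, for any
spectral driver and any of its representations,
\begin{equation}\label{ident}
\lim_jg(\pm v_j)=\G_\pm(\nu(B)).
\end{equation}
If $\nu$ has no atoms, the numbers $\nu(B)$ are dense in $(0,\nu(\Ro))$. By
Proposition~\ref{prop:comp} and \eqref{ident}, all subsequential limits of $\G_n^\pm$ agree with
$\G_\pm$ on this interval. This is \eqref{pt}.
\end{proof}

\begin{proof}{ of Theorem~\ref{thm:univ}}
\emph{Sufficiency.} Let $w^*$ be the decreasing quantile function of $w$ under $\mu_n$. Then
$g_n(w)=n\int_0^1\gamma_nw^*\,\td p$. We use the Cauchy--Schwarz inequality where
$|\gamma_n|\le1$ and the supremum norm where $\gamma_n>1$, and find
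\[
g_n(w)\le\big(K_n\nu_n(w^2)\big)^{1/2}+K_n\|w\|_\infty .
\]
This gives (C0), and (C1) follows as in the previous proof. For $w=[z\cdot\chi]_\e$, (K) gives
$\nu_n(w^2)\to z^\top Az+\nu(w^2)=\nu(w^2)$, which tends to $0$ with $\e$. So $h=0$ in \eqref{h},
and every subsequential limit of $g_n$ equals $g[0,\G_+,\G_-]$. Now apply Theorem~\ref{main}.

\emph{Necessity.} Suppose that $K_n\to\infty$ along a subsequence. Put $\psi_n=\gamma_n\wedge1$.
Since $\gamma_n\ge-1$,
\[
n\int_0^1\psi_n^2\le K_n,\qquad n\int_0^1\gamma_n\psi_n=K_n,\qquad
n\int_0^1(1+\gamma_n)\psi_n^2\le2K_n .
\]
Let $U$ be uniform on $(0,1)$ and independent of $L$. Along the subsequence put
$\zeta_n=K_n^{-3/4}(\psi_n(U)-\int_0^1\psi_n)$, and otherwise put $\zeta_n=0$. Let $\mu_n$ be the
law of $L_{1/n}+\zeta_ne_1$, where $e_1$ is the first unit vector. As $\E\zeta_n=0$ and
$n\E\zeta_n^2\to0$, these walks converge to $L$.

Let $q_n$ be the law of the same increment under the measure with density $\Psi_n'(U)$. Since
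$\Psi_n'$ is non-increasing, $q_n\in\mc M_n$. Under this measure $L_{1/n}$ keeps its law, while
along the subsequence $\zeta_n$ has mean $K_n^{1/4}/n$ and variance at most $2K_n^{-1/2}/n$. So
$q_n^{*n}$ is not tight, which contradicts (a). Hence $\sup_nK_n<\infty$.

Now fix any approximating walks. By Proposition~\ref{prop:comp} and \eqref{ident}, the
$\G_n^\pm$ converge on $(0,\nu(\Ro))$. Suppose that $\G_+(0+)=c>0$. Then there are $x_n\to0$ with
$\G_n^+(x_n)\ge c/2$ for large $n$. Replace $\mu_n$ by $(1-x_n/n)\mu_n+(x_n/n)\delta_{ne_1}$. This
changes the law of the walk on $[0,1]$ by at most $x_n$ in total variation, so the new walks still
converge to $L$. But they violate (C1), which contradicts Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ac} Acerbi, C. Spectral measures of risk: a coherent representation of subjective risk
aversion. {\it Journal of Banking and Finance} 26, 1505--1518, 2002.
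\bibitem{BBP} Barles, G., Buckdahn, R. and Pardoux, E. Backward stochastic differential equations
and integral-partial differential equations. {\it Stochastics and Stochastics Reports} 60,
57--83, 1997.
\bibitem{BKN} Blessing, J., Kupper, M. and Nendel, M. Convergence of infinitesimal generators and
stability of convex monotone semigroups. arXiv:2305.18981.
\bibitem{CK} Criens, D. and Kupper, M. Representation theorems for convex expectations and
semigroups on path space. arXiv:2503.10572.
\bibitem{Den} Denneberg, D. {\it Non-Additive Measure and Integral}. Kluwer, 1994.
\bibitem{DNS} Dolinsky, Y., Nutz, M. and Soner, H.M. Weak approximation of $G$-expectations.
{\it Stochastic Processes and Their Applications} 122, 664--675, 2012.
\bibitem{Eb} Eberlein, E., Madan, D., Pistorius, M. and Yor, M. Bid and ask prices as non-linear
continuous time G-expectations based on distortions. {\it Mathematics and Financial Economics} 8,
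265--289, 2014.
\bibitem{FKN} Fuhrmann, S., Kupper, M. and Nendel, M. An optimal transport foundation for a class
of dynamically consistent risk measures. arXiv:2605.21759.
\bibitem{HJLP} Hu, M., Jiang, L., Liang, G. and Peng, S. A universal robust limit theorem for
nonlinear L\'evy processes under sublinear expectation. arXiv:2205.00203.
\bibitem{Ka} Kallenberg, O. {\it Foundations of Modern Probability}. Springer, 2nd edition, 2002.
\bibitem{Kr} Krylov, N.V. On the rate of convergence of finite-difference approximations for
Bellman's equations. {\it St.\ Petersburg Mathematical Journal} 9, 639--650, 1998.
\bibitem{KuMo} Kusuoka, S. and Morimoto, Y. Homogeneous law-invariant coherent multiperiod value
measures and their limits. {\it J. Math. Sci. Univ. Tokyo} 14, 117--156, 2007.
\bibitem{MPS0} Madan, D., Pistorius, M. and Stadje, M. On consistent valuations based on distorted
expectations: from multinomial random walks to L\'evy processes. Preprint, 2013.
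\bibitem{MPS1} Madan, D., Pistorius, M. and Stadje, M. Convergence of BS$\Delta$Es driven by random
walks to BSDEs: the case of (in)finite activity jumps with general driver. {\it Stochastic
Processes and Their Applications} 126, 1553--1584, 2016.
\bibitem{MPS} Madan, D., Pistorius, M. and Stadje, M. On dynamic spectral risk measures, a limit
theorem and optimal portfolio allocation. arXiv:1301.3531.
\bibitem{NN} Neufeld, A. and Nutz, M. Nonlinear L\'evy processes and their characteristics.
{\it Transactions of the American Mathematical Society} 369, 69--95, 2017.
\bibitem{OvZ} Oosterhoff, J. and van Zwet, W.R. A note on contiguity and Hellinger distance. In
{\it Contributions to Statistics}, Reidel, 157--166, 1979.
\bibitem{PPS} Papapantoleon, A., Possama\"i, D. and Saplaouras, A. Stability of backward stochastic
differential equations: the general case. arXiv:2107.11048.
\bibitem{St} Stadje, M. Extending dynamic convex risk measures from discrete time to continuous
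time: a convergence approach. {\it Insurance: Mathematics and Economics} 47, 391--404, 2010.
\end{thebibliography}
\end{document}
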